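\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\title[Failure of Uniform Approximation]{Failure of Uniform Approximation of Valuation Ideals on Normal Varieties}
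\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper shows that the uniform approximation theorem of Ein, Lazarsfeld and Smith does not extend from smooth varieties to normal ones. It fails in every characteristic. In positive characteristic the error can be almost as large as the trivial bound permits, already on a threefold.

Let $\nu$ be a real valuation centered on a local domain $(R,\frm)$, and put $\fra_m=\{f\in R\mid \nu(f)\ge m\}$ for $m\in\RR$. Suppose that $R$ is regular and essentially of finite type over a field of characteristic zero, and that $\nu$ is Abhyankar, for instance divisorial. The main theorem of \cite{ELS03} then provides a constant $e$ with
\begin{equation}\label{els}
\fra_m^\ell\ \subseteq\ \fra_{m\ell}\ \subseteq\ \fra_{m-e}^\ell\qquad\text{for all } m\ge 0 \text{ and } \ell\in\NN .
\end{equation}
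Its authors suggested that such statements might survive under weaker hypotheses. Datta proved the analogues for regular rings in positive characteristic \cite{Datta} and in mixed characteristic \cite[Appendix]{BMP}.

There were reasons to hope that normality would be enough. The inclusions (\ref{els}) sharpen Izumi's theorem, which does hold on normal singularities \cite{Rees,HS,RS}. Using Takagi's subadditivity formula \cite{Takagi}, Blum \cite{Blum} proved (\ref{els}) on klt varieties after multiplying $\fra_{m\ell}$ by the $\ell$-th power of the Jacobian ideal. At an isolated singularity such a factor can be absorbed into $e$, up to integral closure. Finally, the envelope property of non-Archimedean pluripotential theory, a qualitative counterpart of (\ref{els}), has recently been established for normal varieties by Wu \cite{Wu} and by Fang, Han and Xia \cite{FHX}.

To measure the failure of (\ref{els}), we weaken it by allowing integral closures and set
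\[
e_\nu(m)\ =\ \inf\Big\{e\ge0\ \Big|\ \fra_{m\ell}\subseteq\overline{\fra_{m-e}^{\,\ell}}\ \text{ for infinitely many }\ell\Big\}.
\]
Trivially $e_\nu(m)\le m$, while (\ref{els}) implies that $e_\nu$ is bounded.

\begin{mainthm}\label{thmA}
Let $k$ be a field of characteristic $p>0$, let $q\ge 8$ be a power of $p$, and put $N=q^2+q+1$. Let $R$ be the local ring at the origin of the normal threefold
\[
\Spec\, k[x_0,x_1,x_2,t]\big/\big((x_0x_1x_2)^q-x_0^N-x_1^N-x_2^N\big).
\]
Then there are a divisorial valuation $\nu$ centered on $R$ and a constant $c>0$ such that
\[
e_\nu(m)\ \ge\ c\,m^{\,1-1/\log_2q}\qquad\text{for all } m\ge1 .
\]
\end{mainthm}

\noindent The exponent tends to $1$ as $q$ grows. The threefold is the product of a line and a surface with an isolated singularity, and three is the first dimension in which a normal variety can have non-isolated singularities.

Theorem \ref{thmA} depends on the Frobenius map. A second construction works in all characteristics, and in particular for complex varieties.

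\begin{mainthm}\label{thmB}
Let $V=k[t]_{(t)}$ for an arbitrary field $k$, or let $V=\ZZ_{(p)}$ and $t=p$. Let $R$ be the localization at $(t,x_0,\dots,x_6)$ of
\[
V[x_0,\dots,x_6]\Big/\Big((x_0x_1\cdots x_6)^5-t\sum_{n\in\ZZ/7}x_n^{31}x_{n+1}x_{n+2}x_{n+3}x_{n+4}\Big).
\]
Then $R$ is a normal domain, and there is a divisorial valuation $\nu$ centered on $R$ with
\[
\limsup_{m\to\infty}\ \frac{e_\nu(m)}{\log m}\ >\ 0 .
\]
\end{mainthm}

These examples also bear on symbolic powers. If $P$ is a prime of height $h$ in a regular ring containing a field, then $P^{(m\ell)}\subseteq (P^{(m-h+1)})^\ell$ for all $m\ge h$ and all $\ell$ \cite{ELS01,HH}. In a normal ring no constant can take the place of $h-1$, even one that depends on $P$.

\begin{maincor}\label{corC}
Over every field there is a normal local domain, essentially of finite type, with a height one prime $P$ for which no constant $e$ satisfies
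\[
P^{(m\ell)}\ \subseteq\ \big(P^{(m-e)}\big)^\ell\qquad\text{for all } m\ge e \text{ and all }\ell .
\]
In positive characteristic, given $\varepsilon>0$, one can take the ring to be four-dimensional and arrange that for each large $m$ these inclusions force $e\ge m^{1-\varepsilon}$.
\end{maincor}

On smooth varieties (\ref{els}) comes from the subadditivity of multiplier ideals \cite{DEL}. On some singular rings a form of subadditivity can be recovered by modifying the definitions \cite{CS}. This is impossible in general.

\begin{maincor}\label{corD}
Let $R$ and $\nu$ be as in Theorem \ref{thmA} or Theorem \ref{thmB}.
\begin{itemize}
\item[(i)] No $\frm$-primary ideal $\frd$ satisfies $\frd^\ell\fra_{m\ell}\subseteq\fra_m^\ell$ for all $m$ and $\ell$.
\item[(ii)] No constant $e$ satisfies $\fra_{2m}\subseteq\fra_{m-e}^2$ for all $m$.
\item[(iii)] One cannot attach ideals $\JJ(c\cdot\frb)$ to the non-zero ideals $\frb\subseteq R$ and the rational numbers $c>0$ in such a way that
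\[
\delta\frb\subseteq\JJ(1\cdot\frb),\qquad \JJ(\ell c\cdot\frb)\subseteq\JJ(c\cdot\frb)^\ell,\qquad \nu\big(\JJ(c\cdot\frb)\big)\ge c\,\nu(\frb)-e
\]
always hold, with $0\ne\delta\in R$ and $e$ fixed.
\end{itemize}
\end{maincor}

The two theorems are proved by the same method. We construct a ray in the space of valuations which starts at $\nu$ and runs, through infinitely many monomial charts, into the curve $\{x=0\}$. The order of any function is concave along the ray. This forces the elements of $\fra_m$ to have order at least $m$ for valuations $w$ very close to the curve. On the other hand, the ray lies in a thin tube, along which we can patch plurisubharmonic functions. This produces elements of $\fra_{m\ell}$, for $\ell\gg0$, whose order for $w$ is well below $m\ell$. The picture is inspired by polynomial hulls without analytic structure in complex analysis \cite{Wermer}.

The tools are collected in \S1. Theorem \ref{thmA} is proved in \S2, and Theorem \ref{thmB} in \S3. In \S4 we deduce the corollaries and indicate what remains open.

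\section{Plurisubharmonic Functions and Rays of Valuations}

In this section we express $e_\nu$ in terms of valuations, and prove the general lemmas that serve for both examples.

\subsection{The shift}
Let $\nu$ and $w$ be valuations centered on a Noetherian local domain $(R,\frm)$. Put
\[
\lambda(w)\ =\ \inf_{0\ne f\in\frm}\frac{w(f)}{\nu(f)}\ =\ \lim_{m\to\infty}\frac{w(\fra_m)}{m}.
\]
The two expressions agree because $w(\fra_m)\ge m\lambda(w)$ and $f^{\lceil m/\nu(f)\rceil}\in\fra_m$.

\begin{lemma}\label{shift}
Fix $m>0$ and $e\ge0$. One has $\fra_{m\ell}\subseteq\overline{\fra_{m-e}^{\,\ell}}$ for infinitely many $\ell$ if and only if $w(\fra_{m-e})\le m\lambda(w)$ for every $w$ centered on $R$. In particular, if some $w$ satisfies $w(f)\ge\min\{\nu(f),m\}$ for all $f\in R$, then
\[
e_\nu(m)\ \ge\ m\,\big(1-\lambda(w)\big).
\]
\end{lemma}

\begin{proof}
Given the inclusions, apply $w$, divide by $\ell$ and let $\ell\to\infty$. The converse is the valuative criterion for integral closure. Under the last hypothesis $w(\fra_{m-e})\ge m-e$, which gives the bound.
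\end{proof}

We will use Izumi's theorem in the following form \cite{Rees,HS}. If $\nu$ is a divisorial valuation centered on an excellent normal local domain, then $\nu\le C\ord_\frm$ for some constant $C$.

\subsection{Plurisubharmonic functions}
Let $V$ be an excellent discrete valuation ring with uniformizer $t$ and fraction field $K$. Let $A\supseteq V$ be a normal domain of finite type over $V$. Fix a positive integer $\tau$, and give $K$ the valuation $\tau\ord_t$. We write $\WW$ for the set of semivaluations $w:A\to[0,\infty]$ with $w(t)=\tau$. It is compact for the topology of pointwise convergence. A point of $\WW$ is a \emph{valuation} if it is finite on $A\setminus0$.

\begin{definition}
A real function $u$ on an open subset of $\WW$ is \emph{psh} if it is locally of the form
\begin{equation}\label{pshdef}
u(w)\ =\ \tfrac1b\big(w(h)-\min\{w(g_1),\dots,w(g_r)\}\big),
\end{equation}
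where $b$ is a positive integer, $h,g_i\in A$, and both $w(h)$ and the minimum are finite.
\end{definition}

Thus we consider only piecewise linear plurisubharmonic functions. They are continuous, and are preserved by finite maxima, sums and positive rational multiples. If $\alpha$ is a rational linear combination of functions $w\mapsto w(h)$ which are finite on an open set, and if $g\in A[1/t]$, then $\alpha$ and $\max\{0,\alpha-w(g)\}$ are psh on that set.

The next result turns psh functions into elements of $A$. It combines two known facts: semipositivity is a local condition \cite{GK,GM}, and nef model functions are approximated by ideals \cite{BFJ}. We include a proof in the form that we need.

\begin{proposition}\label{global}
Let $u$ be psh on $\WW$, with $u\le C\tau$ for a positive integer $C$. Let $\nu,w_0\in\WW$ be valuations, and assume that $u(\nu)\le0$. Then
\[
\inf\Big\{\frac{w_0(f)}{\nu(f)}\ \Big|\ 0\ne f\in A,\ \nu(f)>0\Big\}\ \le\ 1-\frac{u(w_0)}{C\tau}.
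\]
\end{proposition}

\begin{proof}
Cover $\WW$ by finitely many open sets $O_\alpha$ on which (\ref{pshdef}) holds, with a common $b$ and with elements $h_\alpha,g_{\alpha i}$. We may assume that $w(h_\alpha)$ and $\min_i w(g_{\alpha i})$ are less than $L\tau$ on $O_\alpha$, for some integer $L$. After enlarging $L$, the Lebesgue covering lemma gives a finite set $F\subseteq A$ and an integer $n$ with the following property. Any subset of $\WW$ on which each function $\min\{w(a)/\tau,L\}$, $a\in F$, varies by at most $2/n$ lies in a single $O_\alpha$.

Let $Y\to\Spec A$ be the normalized blow-up of the product $\mathfrak c$ of the ideals
\[
(h_\alpha,t^L),\qquad (g_{\alpha1},g_{\alpha2},\dots,t^L),\qquad (a^n,t^j)\quad(a\in F,\ 0\le j\le nL).
\]
It is an isomorphism away from $Y_0=\{t=0\}$. Let $H_\alpha$, $G_\alpha$ and $Z$ be the Cartier divisors on $Y$ defined by the first two of these ideals and by $\mathfrak c$. Then $-G_\alpha$ is globally generated and $-Z$ is ample. Each component $E$ of $Y_0$ gives a valuation $w_E\in\WW$ proportional to $\ord_E$. Let $\Delta$ be the Weil divisor supported on $Y_0$ with $w_E(\Delta)=b\,u(w_E)$ for all $E$.

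For $y\in Y_0$, let $\WW(y)$ be the set of valuations in $\WW$ that are non-negative on $\OO_{Y,y}$. This local ring contains $a^n/t^j$ or its inverse, so the functions above vary by at most $1/n$ on $\WW(y)$. Let $\Gamma\subseteq Y_0$ be closed and irreducible. The sets $\WW(y)$ with $y\in\Gamma$ all contain $w_E$, for any component $E\supseteq\Gamma$. Their union therefore lies in one $O_\alpha$.

It follows that $\Delta=H_\alpha-G_\alpha$ near $\Gamma$. Hence $\Delta$ is Cartier, and $w(\Delta)=b\,u(w)$ for every valuation $w\in\WW$. Moreover $h_\alpha$ is an equation of $H_\alpha$ at each $y\in\Gamma$, since otherwise $t^L$ would be one and $w(h_\alpha)\ge L\tau$ on $\WW(y)$. So $\Delta\cdot\Gamma=-G_\alpha\cdot\Gamma\ge0$ when $\Gamma$ is a curve contracted in $\Spec A$. Thus $\Delta$ is relatively nef.

For every $i\ge1$ the divisor $i\Delta-Z$ is now ample, so some multiple $j(i\Delta-Z)$ is globally generated. This gives a rational function $g$, regular off $Y_0$, with
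\[
w(g)\ \ge\ -jib\,u(w)+j\,w(Z)
\]
for all valuations $w\in\WW$, and with equality for $w=w_0$. The function $f=t^{jibC}g$ is regular on $Y$, and so lies in $A$. It satisfies $\nu(f)\ge jibC\tau$ and $w_0(f)=jib\,(C\tau-u(w_0))+j\,w_0(Z)$. Let $i\to\infty$.
\end{proof}

Our psh functions will be obtained by modifying globally defined ones along a chain of closed sets.

\begin{lemma}\label{patch}
For $j\ge0$ let $T_j\subseteq\Omega_j\subseteq\WW$, with $T_j$ closed and $\Omega_j$ open, and put $T_{-1}=\emptyset$. Let $\theta,\Psi_0,\Psi_1,\dots$ be psh on $\WW$. For $n\ge j$ let $\Psi^j_n$ be psh on $\Omega_j$, with $\Psi_j^j=\Psi_j$ there. Assume the following.
\begin{itemize}
\item[(a)] One has $T_i\cap T_j=\emptyset$ if $|i-j|>1$, and $\Psi_n^{j-1}=\Psi_n^j$ near $T_{j-1}\cap T_j$ for all $n\ge j$.
\item[(b)] If $w\in T_j$ is not interior to $T_{j-1}\cup T_j\cup T_{j+1}$, then there is an $i\ge j$ such that $\Psi_n^j=\Psi_n$ near $w$ for $j\le n\le i$, and
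\[
\max\{\Psi_n(w),\Psi_n^j(w)\}\ <\ \max\{\theta(w),\Psi_i(w)\}\qquad\text{for } n>i .
\]
\end{itemize}
Let $\psi_n$ equal $\Psi_n^j$ on $T_j$ for $j\le n$, and $\Psi_n$ elsewhere. Then for every $L$ the function $u_L=\max\{\theta,\psi_0,\dots,\psi_L\}$ is psh on $\WW$.
\end{lemma}

\begin{proof}
The $\psi_n$ are well defined by (a), and we need only work near a point $w\in T_j$ with $j\le L$. By (a), near $w$ we have $\psi_n=\Psi_n$ for $n<j$. For $j\le n\le L$, the function $\psi_n$ agrees near $w$ with $\Psi_n^j$ on $T_{j-1}\cup T_j\cup T_{j+1}$, and with $\Psi_n$ off this set. If $w$ is interior to the set, all the $\psi_n$ are therefore psh near $w$. Otherwise take $i$ as in (b). Near $w$ we then have $\psi_n=\Psi_n$ for $n\le i$, and the terms with $n>i$ do not affect the maximum.
\end{proof}

\subsection{Rays}
Put $B=K[z_1^{\pm1},\dots,z_r^{\pm1},\omega^{\pm1}]$. For $y$ in a compact interval $I$, let $\beta_y$ be a valuation on $B[\xi]$ which is monomial over $K$ in the variables $z_1,\dots,z_r,\omega-1,\xi$. Assume that their weights are affine functions of $y$, and that the weight of $\omega-1$ is a positive constant. Given $P\in B[\xi]$, let $S_y$ be the set of semivaluations $w$ on $B[\xi]/(P)$ which extend the valuation of $K$ and satisfy
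\[
w(z_j)=\beta_y(z_j),\qquad w(\omega-1)\ge\beta_y(\omega-1),\qquad w(\xi)\ge\beta_y(\xi).
\]
Put $\nu_y(f)=\inf\{w(f)\mid w\in S_y\}$.

\begin{lemma}\label{concave}
Assume that $\beta_y(P-\xi^d)>\beta_y(\xi^d)$ for all $y\in I$, where $d\ge1$. Then $S_y\neq\emptyset$. For $f\in B[\xi]$, the function $y\mapsto\nu_y(f)$ is either identically infinite, or concave and piecewise affine. Its slopes have the form $s/i$, where $1\le i\le d$ and $s$ is an integer combination of the slopes of the $\beta_y(z_j)$. If $d=1$, then $\nu_y$ belongs to $S_y$ and agrees with $\beta_y$ on $B$.
\end{lemma}

\begin{proof}
Let $\widehat B$ and $\widehat B\langle\xi\rangle$ be the completions of $B$ and $B[\xi]$ for $\min_{y\in I}\beta_y$. The hypothesis allows Weierstrass division by $P$: one divides by $\xi^d$ and iterates, and each step raises every $\beta_y$ of the error by a fixed amount. The remainder is unique, so $\widehat B\langle\xi\rangle/(P)$ is free over $\widehat B$ with basis $1,\dots,\xi^{d-1}$. In this ring $\xi^d=Q(\xi)$, where $\deg Q<d$ and $\beta_y(Q)>\beta_y(\xi^d)$. Let $X^d+c_1X^{d-1}+\dots+c_d$ be the characteristic polynomial of $f$ on this ring.

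Let $v$ be a semivaluation on $B$ over $K$ satisfying the first two conditions in the definition of $S_y$. Then $v\ge\beta_y$, so $v$ comes from a map of $\widehat B$ to a complete algebraically closed valued field. The extensions of this map to $\widehat B\langle\xi\rangle/(P)$ correspond to the roots of $P$ of value at least $\beta_y(\xi)$. They therefore induce exactly the points of $S_y$ above $v$. The images of $f$ under them are the roots of the characteristic polynomial, and the least value of such a root is $\min_i v(c_i)/i$. Minimizing over $v$ gives
\[
\nu_y(f)\ =\ \min_i\,\beta_y(c_i)/i .
\]
For $c_i\ne0$, the function $\beta_y(c_i)$ is the minimum of the values of finitely many monomials. This proves the assertions on concavity and slopes. If $d=1$, then $\nu_y$ is the composition of $\beta_y$ with a $B$-algebra map $B[\xi]/(P)\to\widehat B$.
\end{proof}

In both examples $A$ is a hypersurface whose equation can be written $\sum_j\rho_j=1$, with Laurent monomials $\rho_j$. Single out a variable $\xi$, and suppose that its exponent in every $\rho_j$ is at least $-d$, where $d\ge1$. Let $w\in\WW$ be finite on the other variables. Write $r_j(c)$ for the value that $\rho_j$ would have if $w(\xi)$ were replaced by $c$.

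\begin{lemma}\label{newton}
Assume that $r_j(c)>0$ for all $j$. Then $w(\xi)\ne c$. Assume also that $w(\xi)\ge c$, that $\xi$ has exponent $-d$ in $\rho_i$, and that for some $c^*$ and $\delta\ge0$ we have $r_i(c^*)=0$ and $r_j(c^*)>\delta$ for $j\ne i$. Then $w(\xi)=c^*$ and $w(\rho_i-1)>\delta$.
\end{lemma}

\begin{proof}
The least value of a term of $\xi^d(1-\sum\rho_j)$ must be attained twice. This gives the first claim. The $r_j$ are affine, and $r_i$ has the least slope, namely $-d$; in particular $c<c^*$. If $c\le w(\xi)<c^*$, then $\xi^d$ would be the only term of least value. If $c^*<w(\xi)\le\infty$, then $\xi^d\rho_i$ would be. So $w(\xi)=c^*$, and $\rho_i-1=-\sum_{j\ne i}\rho_j$ has value greater than $\delta$.
\end{proof}

\section{A Threefold in Positive Characteristic}

We now prove Theorem \ref{thmA}. Take $V=k[t]_{(t)}$, $\tau=q^2-1$ and
\[
A=V[x_0,x_1,x_2]\big/\big((x_0x_1x_2)^q-x_0^N-x_1^N-x_2^N\big).
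\]
The partial derivatives of the equation are the $-x_i^{N-1}$, and its form of top degree defines a smooth plane curve. So $A$ is a normal domain, singular only along $\{x=0\}$.

We read the indices of the variables modulo $3$, and write $w_j=w(x_j)$. Put
\[
\rho_n=\frac{x_n^{q^2+1}}{(x_{n-1}x_{n+1})^q},\qquad\qquad \omega_n=\frac{x_{n+1}^q}{t^{q^n}x_n}\quad(n\ge0).
\]
The equation of $A$ says that $\rho_0+\rho_1+\rho_2=1$. We have $\omega_{n-1}^q=\rho_n\omega_n$, and since $q$ is a power of the characteristic,
\begin{equation}\label{frob}
(\omega_{n-1}-1)^q\ =\ \rho_n(\omega_n-1)+(\rho_n-1).
\end{equation}

\subsection{The charts}
Set $\pi_j(y)=q^j+q^{-j}y$ and $D=q^3-2q^2$. Let $\Omega_n\subseteq\WW$ be the open set where $w_n<\infty$ and $w(\omega_n-1)>0$. On $\Omega_n$ we have $w(\omega_n)=0$, so there is a unique number $y_n=y_n(w)$ with
\[
w_n=\pi_n(y_n),\qquad w_{n+1}=\pi_{n+1}(y_n).
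\]
Put also $\sigma_n=q^{-n}w(\omega_n-1)$. For a small $\eta>0$ let $I_n=[(1-\eta)q^{2n},(1+\eta)q^{2n+2}]$, and let
\[
U_n=\big\{w\in\Omega_n\ \big|\ y_n\in I_n,\ \ 2w_{n-1}\ge w_n+w_{n+1}\big\}.
\]

\begin{lemma}\label{chartp}
If $\eta$ is small enough, the following hold for all $n\ge0$.
\begin{itemize}
\item[(i)] Let $y\in I_n$. Give $x_n$ and $x_{n+1}$ the weights $\pi_n(y)$ and $\pi_{n+1}(y)$, and give $x_{n-1}$ their average. Then every $\rho_j$ has positive weight. In particular $2w_{n-1}>w_n+w_{n+1}$ on $U_n$.
\item[(ii)] Let $n\ge1$ and $J=I_{n-1}\cap I_n$. Then
\[
\{w\in U_{n-1}\mid y_{n-1}\in J\}\ =\ \{w\in U_n\mid y_n\in J\}.
\]
Near this set, $y_{n-1}=y_n$ and $\min\{\sigma_{n-1},D\}=\min\{\sigma_n,D\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\pi_{j+1}(q^2y)=q\,\pi_j(y)$, the numerical inequalities need only be checked on $U_0$. Since they are strict, we may check them with $\eta=0$. If $x_0,x_1,x_2$ have weights $\pi_0,\pi_1,c$, then $\rho_0,\rho_1,\rho_2$ have weights
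\[
r_0=q(\pi_{-1}-c),\qquad r_1=q(\pi_2-c),\qquad r_2=(q^2+1)c-q(\pi_0+\pi_1).
\]
At $y=1$ we have $\pi_0<\pi_1=\pi_{-1}<\pi_2$, and at $y=q^2$ we have $\pi_1<\pi_0=\pi_2<\pi_{-1}$. So for $c=(\pi_0+\pi_1)/2$ the three weights are positive at both ends of $[1,q^2]$, and hence throughout. With Lemma \ref{newton} this proves (i).

For $y=1$ and $c=\pi_{-1}$ we find $r_0=0$ and $r_1=r_2=q^3-q^2-1+q^{-1}>D$. Likewise, for $y=q^2$ and $c=\pi_2$ we find $r_1=0$ and $r_0=r_2>qD$. By Lemma \ref{newton}, a point $w$ of either set in (ii), with parameter $y\in J$, satisfies
\[
w_j=\pi_j(y)\quad(j=n-1,n,n+1),\qquad\quad w(\rho_n-1)>q^nD .
\]
The last condition is open. By (\ref{frob}), it implies that $\min\{\sigma_{n-1},D\}=\min\{\sigma_n,D\}$. So $w\in\Omega_{n-1}\cap\Omega_n$, and there $y_{n-1}=y_n$ because both are determined by $w_n$. Finally, $\pi_{n-1}=\pi_{n+1}>\pi_n$ at $y=q^{2n}$. For small $\eta$, the point $w$ thus satisfies the last inequality in the definitions of both $U_{n-1}$ and $U_n$.
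\end{proof}

\subsection{The valuation}
For $y\in I_n$ put
\[
S_y=\{w\in U_n\mid y_n=y,\ \sigma_n\ge D\},\qquad \nu_y(f)=\inf_{w\in S_y}w(f).
\]
By Lemma \ref{chartp}(ii), these do not depend on the choice of $n$. Let $\nu=\nu_{q^2}$.

\begin{proposition}\label{rayp}
The function $\nu$ is a divisorial valuation centered on $R$, and it lies in $S_{q^2}$. If $f\in A$ has constant term $f_0\in V$, then $\nu(f_0)\ge\nu(f)$.
\end{proposition}

\begin{proof}
The monomials $x_2,\omega_0,\rho_1$ are coordinates on the torus $\Spec K[x_i^{\pm1}]$. Take $z_1=x_2$, $\omega=\omega_0$ and $\xi=\rho_1-1$, and give $z_1,\omega-1,\xi$ the weights $q^2+1,D,qD$. Then $x_j$ has weight $\pi_j(q^2)$ for $j=0,1,2$, so $\rho_0$ and $\rho_2$ have weight greater than $qD$. Let $P$ be $\rho_0+\rho_1+\rho_2-1$, multiplied by a power of $\rho_1$ to clear denominators.

Lemma \ref{concave} applies with $d=1$, and the set that it describes is $S_{q^2}$. So $\nu\in S_{q^2}$, and the restriction of $\nu$ to $K[x_2,\omega_0]$ is a monomial valuation with integer weights. The fraction field of $A$ is algebraic over $K(x_2,\omega_0)$, so $\nu$ is a divisorial valuation. It is positive on $t$ and on the $x_i$.

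Next take $z_1=x_{n+1}$, $\omega=\omega_n$, $\xi=x_{n-1}$ and $P=\xi^q(1-\sum\rho_j)$. Give $\omega-1$ the weight $q^nD$, and give the variables the weights of Lemma \ref{chartp}(i). That lemma shows that Lemma \ref{concave} applies on $I_n$, with $d=q$. The set it describes is our $S_y$; note that its points are positive on the $x_i$, and so lie in $\WW$.

Consecutive intervals $I_n$ overlap. Hence for $f\ne0$ the function $y\mapsto\nu_y(f)$ is finite and concave on $[1,\infty)$. Being non-negative, it is non-decreasing. For $y\ge q^2$ we get
\[
\nu(f_0)=\nu_y(f_0)\ \ge\ \min\{\nu_y(f),\nu_y(f-f_0)\}\ \ge\ \min\{\nu(f),\nu_y(f-f_0)\}.
\]
The last value tends to infinity with $y$, since $f-f_0\in(x_0,x_1,x_2)$.
\end{proof}

\subsection{The tube}
Put $F_n=x_{n+1}^q-t^{q^n}x_n$ and $E=D+q^2$. Define
\begin{gather*}
T_j=\{w\in U_j\mid q^{2j}\le y_j\le q^{2j+2},\ \sigma_j\ge q^2\},\qquad \theta=E\max\{0,3-w_0\},\\
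\Psi_n=2^{-n}\max\{0,\,E-q^{-n}w(F_n)\},\qquad \Psi_n^j=2^{-n}\max\{0,\,D-\sigma_j-q^{-2n}y_j\}.
\end{gather*}

\begin{proposition}\label{tubep}
These data satisfy the hypotheses of Lemma \ref{patch}. The resulting functions satisfy $u_L\le3E$ and $u_L(\nu)=0$.
\end{proposition}

\begin{proof}
The sets $T_j$ are closed, and the functions are psh. On $\Omega_j$ we have $q^{-j}w(F_j)=q^2+q^{-2j}y_j+\sigma_j$, so $\Psi_j^j=\Psi_j$.

On $T_j$ we have $\min_iw_i=\min\{\pi_j(y_j),\pi_{j+1}(y_j)\}$, which increases strictly with $y_j$ from $2q^j$ to $2q^{j+1}$. So only consecutive sets $T_{j-1},T_j$ can meet, and they do so where $y_j=q^{2j}$. Condition (a) now follows from Lemma \ref{chartp}(ii).

For (b), let $w\in T_j$. Note that $\Psi_n(w)$ and $\Psi_n^j(w)$ are at most $2^{-n}E$. If $\sigma_j=q^2$, then
\[
2^j\Psi_j(w)\ \ge\ q^3-4q^2\ >\ E/2
\]
because $q\ge8$, and we take $i=j$. If $j=0$ and $y_0=1$, then $\theta(w)=E$, and again $i=j$ works. In all other cases Lemma \ref{chartp}, together with $D>q^2$, shows that $w$ is interior to $T_{j-1}\cup T_j\cup T_{j+1}$.

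The bound $u_L\le 3E$ is clear. Finally $\nu\in T_0$, and $\theta$ and all the $\Psi_n^0$ vanish at $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Fix a valuation $v$ centered at the origin of the surface $(x_0x_1x_2)^q=\sum x_i^N$ over $k$, with $\min_iv(x_i)=1$. Let $C=\max_iv(x_i)$. Given $m\ge1$, define a valuation $w\in\WW$ centered on $R$ by
\[
w\Big(\sum_i f_i(x)\,t^i\Big)=\min_i\{m\,v(f_i)+i\tau\}.
\]
For $f\in A$ we have $w(f-f_0)\ge m$. We also have $w(f_0)=\nu(f_0)\ge\nu(f)$, by Proposition \ref{rayp}. So Lemma \ref{shift} gives $e_\nu(m)\ge m(1-\lambda(w))$.

By construction, $w(F_j)$ is the smaller of the values of the two terms of $F_j$. Hence $w$ lies in no $\Omega_j$, and $w(F_j)\le qCm$. Let $L$ be the least integer with $q^L\ge Cm$. Then
\[
u_L(w)\ \ge\ \Psi_L(w)\ \ge\ 2^{-L}(E-q)\ \ge\ (Cm)^{-1/\log_2q}.
\]
By Propositions \ref{global} and \ref{tubep}, $1-\lambda(w)\ge u_L(w)/(3E\tau)$. The theorem follows.
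\end{proof}

\section{A Hypersurface in Arbitrary Characteristic}

We turn to Theorem \ref{thmB}. Without Frobenius, the ray approaches $\{x=0\}$ more slowly, and the constant term alone no longer detects the failure. We compensate with an integrality argument, which shows that functions vanishing on $\{x=0\}$ gain a definite amount of order in each chart.

Let $A$ be the graded $V$-algebra displayed in Theorem \ref{thmB}. Indices of variables are now read modulo $7$. Put $(b_1,\dots,b_5)=(21,17,13,9,5)$, and for $n\in\ZZ$ set
\[
\omega_n=t^{-n-3}\,x_n^{-5}\prod_{i=1}^5x_{n+i}^{b_i},\qquad
\rho_n=\frac{\omega_{n-1}}{\omega_n}=\frac{t\,x_n^{26}}{x_{n-1}^5\,(x_{n+1}\cdots x_{n+4})^4\,x_{n+5}^5}.
\]
Then $\rho_{n+7}=\rho_n$, and the equation of $A$ says that $\rho_0+\dots+\rho_6=1$.

\begin{lemma}
The ring $A$ is a normal domain.
\end{lemma}

\begin{proof}
It is a hypersurface with connected spectrum, so it suffices to check regularity at primes of height one. Those containing $t$ are the $(t,x_i)$, and they are locally generated by $x_i$. Those containing $x_0$ but not $t$ are locally generated by $x_0$, since $A[1/t]/(x_0)$ is defined by the squarefree polynomial $x_2x_3x_4x_5(x_1^{31}+x_2^{30}x_6)$. The other variables are symmetric.

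There remains the locus $tx_0\cdots x_6\ne0$. If $V=k[t]_{(t)}$, the $t$-derivative of the equation does not vanish there. If $V=\ZZ_{(p)}$, a singular complex point would satisfy
\[
26\rho_n=5\rho_{n+1}+5\rho_{n+2}+4(\rho_{n+3}+\dots+\rho_{n+6})\qquad\text{for all } n.
\]
Each $\rho_n$ would be an average of the others with positive weights, so all would equal $1/7$. But their product is $p^7$.
\end{proof}

\subsection{The charts}
Take $\tau=60$. For $w\in\WW$ and $j\in\ZZ$ put $a_j=w(x_j)-j-\frac5{12}$, so that $a_{j+7}=a_j-7$. With this normalization $w(\omega_n)=\sum_ib_ia_{n+i}-5a_n$. Writing $S=a_0+\dots+a_6$, the value of $\rho_j$ is
\begin{equation}\label{rj}
\begin{aligned}
r_j&=26a_j-5a_{j-1}-4(a_{j+1}+\dots+a_{j+4})-5a_{j+5}\\
&=30a_j-a_{j-1}-a_{j-2}-4S+28j-21 .
\end{aligned}
\end{equation}
Consider the recurrence
\begin{equation}\label{rec}
5\pi_j=21\pi_{j+1}+17\pi_{j+2}+13\pi_{j+3}+9\pi_{j+4}+5\pi_{j+5}\qquad(j\in\ZZ).
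\end{equation}
The coefficients have been chosen so that $\pi_j=5^{-j}$ is a solution.

Let $\Omega_n$ be the open set where $a_n<\infty$ and $w(\omega_n-1)>0$. For $w\in\Omega_n$, let $(\pi_j^n)_{j\in\ZZ}$ be the solution of (\ref{rec}) with $\pi^n_j=a_j$ for $n\le j\le n+5$. In this section we put $\sigma_n=\min\{w(\omega_n-1),12\}$. Since $\omega_{n-1}=\rho_n\omega_n$, we have:
\begin{equation}\label{trans}
\text{where } w(\rho_n-1)>12:\qquad \Omega_{n-1}=\Omega_n,\quad \pi^{n-1}=\pi^n,\quad \sigma_{n-1}=\sigma_n .
\end{equation}
For a small $\eta>0$, call a solution $\pi$ of (\ref{rec}) \emph{$n$-admissible} if
\[
\pi_{n+1},\dots,\pi_{n+5}\ge-\eta,\qquad \pi_n\le2+\eta,\qquad \pi_{n-1}\ge2-\eta .
\]
Let $U_n$ be the set of $w\in\Omega_n$ such that $\pi^n$ is $n$-admissible and $2a_{n-1}\ge3+a_n$.

\begin{lemma}\label{chart0}
If $\eta<1/100$ is small enough, the following hold for all $n$.
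\begin{itemize}
\item[(i)] Let $\pi$ be $n$-admissible. Put $a_j=\pi_j$ for $n\le j\le n+5$, and $a_{n-1}=(3+a_n)/2$. Then all the $r_j$ are positive. In particular $2a_{n-1}>3+a_n$ on $U_n$.
\item[(ii)] Let $w\in U_n$. If $a_n\ge2-\eta$, then $w(\rho_{n+1}-1)>12$. If $\pi^n_{n-1}\le2+\eta$, then $w(\rho_n-1)>12$.
\end{itemize}
\end{lemma}

\begin{proof}
The numerical inequalities are unchanged by a shift of the indices. They are strict, and the admissible solutions form a compact set. So we may check them with $n=0$ and $\eta=0$. Then (\ref{rec}) gives
\[
a_1,\dots,a_5\ge0,\qquad a_1+\dots+a_5\le a_0\le2,\qquad a_1<\tfrac12,\qquad \pi_6\ge-\tfrac95a_0\ge-\tfrac{18}5 .
\]

(i). Let $c=(3+a_0)/2$, so that $c\le5/2$ and $a_6=c-7$. Since $\pi_{-1}\ge\max\{2,4a_0\}$, we have $c\le\frac78\pi_{-1}$. Therefore
\[
r_0=5(\pi_{-1}-c)>0,\qquad r_1=5(\pi_6+7-c)>0,\qquad r_{-1}\ge26c-35-9a_0>0 .
\]
Also $S<0$, so (\ref{rj}) gives $r_j\ge31$ for $2\le j\le5$. The last assertion of (i) follows from Lemma \ref{newton}.

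(ii). Suppose that $a_0=2$ and $a_j=\pi_j$ for $0\le j\le6$. Then $r_1=0$. Using this to eliminate $S$ from (\ref{rj}), we get
\[
r_j=30(a_j-a_1)-a_{j-1}-a_{j-2}+a_6+28j-19 .
\]
Since $21a_1+5a_5\le10$, we have $r_0=27-30a_1-a_5\ge27-\frac{100}7>12$. Further,
\[
r_j\ge-15-4-\tfrac{18}5+37>12\quad(2\le j\le5),\qquad r_6\ge-31\cdot\tfrac{18}5-15-4+149>12 .
\]
This computation used only that $\pi_0=2$ and $\pi_1,\dots,\pi_5\ge0$. It therefore applies to the end $a_0=2$ of $U_0$, and also to the end $\pi_0^1=2$ of $U_1$. The remaining variable is $x_6$ in the first case and $x_0$ in the second. Each has exponent $-5$ in $\rho_1$, so (i) and Lemma \ref{newton} give $w(\rho_1-1)>12$ in both cases.
\end{proof}

\subsection{The valuation}
For $n\ge0$ and $y\in I_n=[(2-\eta)5^{n-1},(2+\eta)5^n]$, put
\[
S_y=\{w\in U_n\mid \pi_j^n=5^{-j}y\ \text{ for all } j,\ \ \sigma_n=12\},\qquad \nu_y(f)=\inf_{w\in S_y}w(f).
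\]
These do not depend on $n$. Indeed, let $y\in I_n\cap I_{n+1}$. By Lemma \ref{chart0}(ii) and (\ref{trans}), a point of either version of $S_y$ has $\sigma_n=\sigma_{n+1}=12$, and $a_j=5^{-j}y$ for $n\le j\le n+6$. Thus $a_{n-1}>7$, while $a_n$ and $a_{n+1}$ are close to $2$ and $2/5$. So the point lies in both $U_n$ and $U_{n+1}$.

Let $\nu=\nu_2$. Let $\phi$ be the $V$-algebra endomorphism of $A$ with $\phi(x_i)=t^7x_i$.

\begin{proposition}\label{ray0}
The function $\nu$ is a divisorial valuation centered on $R$, and it lies in $S_2$. If $f\in A$ has constant term $f_0\in V$, then $\nu(f_0)\ge\nu(f)$. If $f_0=0$, then
\begin{equation}\label{schwarz}
\nu(\phi^sf)\ \ge\ \nu(f)+c_1s\qquad\text{for all } s\ge0,\quad\text{where } c_1=420\cdot5^{-6}.
\end{equation}
\end{proposition}

\begin{proof}
The $2\times7$ matrix of exponents of $\omega_0$ and $\omega_1$ has the coprime minors $25$ and $526$. So there are monomials $z_1,\dots,z_5$ which, together with $\omega_0$ and $\rho_1$, are coordinates on the torus. Give the $z_i$ the weights determined by $a_j=2\cdot5^{-j}$ for $0\le j\le6$. Give $\omega_0-1$ and $\xi=\rho_1-1$ the weight $12$. The other six $\rho_j$ have weight greater than $12$, by the proof of Lemma \ref{chart0}(ii). As in Proposition \ref{rayp}, the case $d=1$ of Lemma \ref{concave} shows that $\nu\in S_2$ and that $\nu$ is a divisorial valuation centered on $R$.

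Next choose monomials $z_1,\dots,z_5$ in $x_n,\dots,x_{n+5}$ which, together with $\omega_n$, are coordinates on the torus in these six variables. Take $\xi=x_{n-1}$ and $P=\xi^5(1-\sum\rho_j)$. Give $\omega_n-1$ the weight $12$, and use the weights of Lemma \ref{chart0}(i) for the solution $\pi_j=5^{-j}y$. The weights of all the $x_i$ are then positive, and Lemma \ref{concave} applies on $I_n$ with $d=5$. As before, for $f\ne0$ the function $y\mapsto\nu_y(f)$ is finite, concave and non-decreasing on $[2,\infty)$, and $\nu(f_0)\ge\nu(f)$ follows.

Suppose that $f_0=0$. Then $\nu_y(f)\to\infty$, so by concavity all its slopes are positive. The slopes of the $\beta_y(z_i)$ on $I_n$ lie in $5^{-n-5}\ZZ$. By Lemma \ref{concave}, the slopes of $\nu_y(f)$ on $I_n$ are therefore at least $5^{-n-6}$. So $\nu_y(f)$ increases by at least $5^{-6}$ between $y=2\cdot5^{n-1}$ and $y=2\cdot5^n$.

Finally, $\phi$ is an automorphism of $A[1/t]$, with $\phi(\omega_{n+420})=\omega_n$ and $a_{j+420}(w\circ\phi)=a_j(w)$. So $w\mapsto w\circ\phi$ maps $S_y$ onto $S_{5^{420}y}$. Hence $\nu(\phi^sf)=\nu_y(f)$ for $y=2\cdot5^{420s}$, and this gives (\ref{schwarz}).
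\end{proof}

\subsection{The tube}
For $n\ge j\ge0$ define
\begin{align*}
\Phi_n&=\max\{0,\,-a_{n+1},\dots,-a_{n+5},\ 12-5a_n-\sigma_n\}&&\text{on }\WW,\\
\Phi_n^j&=\max\{0,\,-\pi^j_{n+1},\dots,-\pi^j_{n+5},\ 12-5\pi^j_n-\sigma_j\}&&\text{on }\Omega_j .
\end{align*}
Up to an additive constant, $5a_n+\sigma_n$ equals $\min\{w(x_n^5)+12,\ w(x_n^5\omega_n-x_n^5)\}$. Since $x_n^5\omega_n\in A[1/t]$, the function $\Phi_n$ makes sense and is psh on all of $\WW$. The $\Phi_n^j$ are psh as well, and $\Phi_j^j=\Phi_j$. Put
\[
T_j=\{w\in U_j\mid \Phi_j\le\eta,\ \ a_j\le2\le\pi^j_{j-1}\}.
\]
The conditions $\Phi_j\le\eta$ and $a_j\le2$ alone force $\sigma_j\ge2-\eta$, so $T_j$ is closed.

On $T_j$ the numbers $a_{j-1},\dots,a_{j+5}$ are at least $-\eta$. Hence $-a_i=O(i-j)$ from above for $i>j$. The numbers $\pi^j_{j+1},\dots,\pi^j_{j+5}$ are bounded on $T_j$, independently of $j$, so $\pi_i^j$ grows at most exponentially in $i-j$. On all of $\WW$ we have $a_i\ge-i-1$. There is therefore an integer $C\ge3$ with
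\[
\Phi_n,\ \Phi_n^j\ \le\ C^{\,n-j}\ \text{ on } T_j\ \text{ for } n>j,\qquad\quad \Phi_n\le C^{\,n+1}\ \text{ on }\WW .
\]
Choose a rational $\epsilon>0$ with $\epsilon C^2<\eta$, and put
\[
\Psi_n=\epsilon^n\Phi_n,\qquad \Psi_n^j=\epsilon^n\Phi_n^j,\qquad \theta=\max\{0,3-a_{-1}\}.
\]

\begin{proposition}\label{tube0}
These data satisfy the hypotheses of Lemma \ref{patch}. The resulting functions satisfy $u_L\le C$ and $u_L(\nu)=0$.
\end{proposition}

\begin{proof}
On $T_j$ we have $a_i\ge7-\eta$ for $i\le j-2$, so $T_j$ misses $T_i$. On $T_{j-1}\cap T_j$, the equality $w(\omega_{j-1})=0$ gives $\pi^j_{j-1}=a_{j-1}$, so both numbers equal $2$. Condition (a) then follows from Lemma \ref{chart0}(ii) and (\ref{trans}).

For (b), let $w\in T_j$. In each of the next three cases, the required inequality holds by the choice of $\epsilon$.
\begin{itemize}
\item If $\Phi_j(w)=\eta$, take $i=j$.
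\item If $j=0$ and $\pi^0_{-1}=2$, then $a_{-1}=2$ by Lemma \ref{chart0}(ii). So $\theta(w)=1$, and we take $i=0$.
\item If $a_j=2$ and $\Phi_{j+1}(w)\ge\eta$, take $i=j+1$. Here $\Phi^j_{j+1}=\Phi_{j+1}$ near $w$, by Lemma \ref{chart0}(ii) and (\ref{trans}).
\end{itemize}
Suppose that none of these cases occurs. If $a_j<2<\pi^j_{j-1}$, then $w$ is interior to $T_j$ by Lemma \ref{chart0}(i). Otherwise, for $n=j$ or $n=j+1$, we have $n\ge1$ and
\[
w(\rho_n-1)>12,\qquad a_{n-1}=2,\qquad \Phi_n(w)<\eta .
\]
The recurrence gives $21a_n\le10+44\eta$, so $a_n<\frac12$. Comparing terms, we get $\Phi_{n-1}(w)\le\Phi_n(w)<\eta$. Moreover $\pi^{n-1}_{n-2}>2$ and $a_{n-2}=a_{n+5}+7>6$. So the inequalities defining $T_{n-1}$ and $T_n$ are all strict at $w$, apart from $a_{n-1}\le2$ for the first set and $\pi^n_{n-1}\ge2$ for the second. As $\pi^n_{n-1}=a_{n-1}$ near $w$, the point $w$ is interior to $T_{n-1}\cup T_n$. This proves (b).

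The bound $u_L\le C$ follows from $\epsilon C<1$. Finally $\nu\in T_0$, and $\theta$ and all the $\Phi_n^0$ vanish at $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $v_0,\dots,v_6\in\WW$ be the valuations given by the height one primes $(t,x_i)$. For $s\ge1$ the valuations $v_i\circ\phi^s$ are centered on $R$. Put
\[
\mu_s(f)=\min_iv_i(\phi^sf),\qquad\quad \gamma_s=1-\min_i\lambda(v_i\circ\phi^s)\ \le\ 1.
\]
Since $A$ is normal, $\phi^sf\in t^rA$ if and only if $\mu_s(f)\ge60r$.

We first bound $\gamma_s$ from below. The prime $(t,x_0)$ is homogeneous, so the value of $w=v_0\circ\phi^s$ on any element is its least value on a homogeneous component. As $\omega_j$ has degree $60$, we get $w(\omega_j-1)\le0$. So $w$ lies in no $\Omega_j$. For $L=420s$ we have $w(x_{L+1})=L$. Hence $a_{L+1}<-1$ and $u_L(w)\ge\epsilon^L$. By Propositions \ref{global} and \ref{tube0},
\begin{equation}\label{lower}
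\gamma_s\ \ge\ \epsilon^{420s}/(60C).
\end{equation}

By Izumi's theorem, there is a constant $C'$ with $\nu\le C'\mu_1$ on $A$. Put $c_2=c_1/C'$. We claim that
\begin{equation}\label{claim}
m\gamma_s+60\le c_2s\quad\Longrightarrow\quad \mu_{s+1}(f)\ge\min\{\nu(f),m\}\ \text{ for all } f\in A .
\end{equation}
Let $m'=\min\{\nu(f),m\}$ and $h=f-f_0$. By Proposition \ref{ray0}, both $\mu_{s+1}(f_0)=\nu(f_0)$ and $\nu(h)$ are at least $m'$. It remains to treat $h$, which we may assume non-zero. We have
\[
\mu_s(h)\ \ge\ (1-\gamma_s)\,\nu(h)\ \ge\ m'-m\gamma_s .
\]
So we can write $\phi^sh=t^rg$, with $g\in A$ and $r=\lfloor(m'-m\gamma_s)/60\rfloor$. By (\ref{schwarz}), $\nu(g)\ge m'+c_1s-60r\ge c_1s$. Therefore
\[
\mu_{s+1}(h)\ =\ 60r+\mu_1(g)\ \ge\ m'-m\gamma_s-60+c_2s\ \ge\ m' .
\]
This proves (\ref{claim}).

Let $\kappa=\epsilon^{420}/2$. By (\ref{lower}), there are infinitely many $s$ with $\gamma_{s+1}\ge\kappa\gamma_s$. For each large such $s$, take $m=\lfloor(c_2s-60)/\gamma_s\rfloor$. By (\ref{claim}) and Lemma \ref{shift},
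\[
e_\nu(m)\ \ge\ m\gamma_{s+1}\ \ge\ \kappa\,(c_2s-61).
\]
These values of $m$ tend to infinity, and $\log m=O(s)$ by (\ref{lower}). The theorem follows.
\end{proof}

\section{Applications and Further Questions}

We conclude by proving the corollaries stated in the Introduction.

\begin{proof}[Proof of Corollary \ref{corC}]
Let $R$ and $\nu$ be as in Theorem \ref{thmA}, or as in Theorem \ref{thmB} with $V=k[t]_{(t)}$. Put $d=\dim R$, and rescale $\nu$ to have value group $\ZZ$. Choose $g_1,\dots,g_d\in\frm$, all of the same value $b$, such that the residues of the $g_i/g_1$ for $i>1$ are algebraically independent over $k$. Let $G\subseteq R[z]$ be the normalization of $R[g_1z,\dots,g_dz]$. It is a graded ring with $G_0=R$. Its localization $R'$ at the homogeneous maximal ideal is normal of dimension $d+1$.

Extend $\nu$ to $R[z]$ monomially, with $\nu(z)=-b$. The extension is non-negative on $G$, and its center there is homogeneous. So it has a center $P\ne0$ on $R'$. The $g_iz$ are algebraically independent modulo $P$, so $P$ has height one and $\nu=\ord_P$. Hence the retraction $R'\to R$ given by $z\mapsto0$ maps $P^{(m)}$ onto $\fra_m$.

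The inclusions $P^{(m\ell)}\subseteq(P^{(m-e)})^\ell$ for all $\ell$ thus imply that $e_\nu(m)\le e$. Since $e_\nu(m)\le e_\nu(\lfloor m\rfloor)+1$, Theorem \ref{thmB} gives the first assertion. Theorem \ref{thmA}, with $\log_2q>1/\varepsilon$, gives the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
We show that in each case $e_\nu$ would be bounded. Below, $w$ is any valuation centered on $R$.

(i). Apply $w$ to the inclusion, divide by $\ell$ and let $\ell\to\infty$. This gives $w(\fra_m)\le m\lambda(w)+w(\frd)$. By Izumi's theorem $w(\frm)\le C\lambda(w)$, with $C$ independent of $w$. So $w(\frd)\le e\lambda(w)$ for a constant $e$. Lemma \ref{shift} yields $e_\nu(m+e)\le e$.

(ii). We may assume that $e\ge0$. Iterating $\fra_{2m+2e}\subseteq\fra_m^2$ gives $\fra_{\ell(m+2e)}\subseteq\fra_m^\ell$ whenever $\ell$ is a power of $2$. So $e_\nu(m+2e)\le2e$.

(iii). Taking $\frb=\fra_{m\ell}$ and $c=1/\ell$, we would have
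\[
\delta\,\fra_{m\ell}\ \subseteq\ \JJ(\tfrac1\ell\cdot\fra_{m\ell})^\ell\ \subseteq\ \fra_{m-e}^\ell .
\]
Letting $\ell\to\infty$ gives $w(\fra_{m-e})\le m\lambda(w)$, and Lemma \ref{shift} applies again.
\end{proof}

\begin{remark}
Normalize valuations by $w(\frm)=1$. On a smooth variety, (\ref{els}) implies that $w(\fra_m)/m$ converges to its limit at the rate $O(1/m)$, uniformly in $w$. The proof of Theorem \ref{thmA} shows that in that example the uniform error is at least a constant times $m^{-1/\log_2q}$. So no fixed power of $1/m$ bounds the rate on all normal threefolds of a given positive characteristic.
\end{remark}

\begin{remark}
Our results are lower bounds only, and we have not determined the true growth of $e_\nu$ in characteristic zero. The power loss in Theorem \ref{thmA} comes from (\ref{frob}), which multiplies $w(\omega_n-1)$ by $q$ at each change of chart. In \S3 this quantity stays constant. Is $e_\nu(m)=O(m^\varepsilon)$ for every $\varepsilon>0$ on a normal complex variety? Neither of our examples is log canonical, and we also do not know whether $e_\nu$ can be unbounded on a log canonical singularity.
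\end{remark}

\end{document}
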